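\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} \rm}
{\hfill$\square$\par\medbreak}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\Var}{Var}
\newcommand{\real}{\mathbb{R}}

\title{Infinite variance tail estimates on Poisson space\\
from a variance bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and elementary proof is given of the deviation inequality of Breton,
Houdr\'e and Privault for Poisson functionals with infinite variance. It
consists in bounding a single variance from above and from below. One of the
two original hypotheses is not needed, and the constants are improved. Their
three theorems on stable intensity measures are obtained in the same way, from
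one estimate which holds for all indices and all deviations.
\end{abstract}

\noindent{\bf Key words:} Concentration, Poisson space, median, Poincar\'e
inequality, stable laws.\\
{\em Mathematics Subject Classification:} 60E15, 60E07, 60G57.

\section{Introduction and notation}

Consider a diffuse $\sigma$-finite Borel measure $\nu$ on a $\sigma$-compact
metric space $X$. The space $\Omega^X$ of finite or countable sums $\omega$ of
Dirac masses $\epsilon_y$, $y\in X$, carries the Poisson measure $P$ with
intensity $\nu$. For a measurable functional $F:\Omega^X\to\real$, we write
$m(F)$ for any one of its medians, and
$$
D_yF(\omega)=F(\omega+\epsilon_y)-F(\omega),\qquad y\in X.
$$
The restrictions of $\omega$ and $\nu$ to the closed ball of radius $R$ about
a fixed point of $X$ are denoted by $\omega_R$ and $\nu_R$.

In \cite{HM}, Houdr\'e and Marchal bounded the tails of Lipschitz functions of
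stable vectors by discarding the large jumps. Breton, Houdr\'e and Privault
\cite{BHP} carried this over to arbitrary Poisson functionals. Their general
result, Theorem~5.2 of \cite{BHP}, involves a constant $C>0$ and two
non-negative functions, $\beta$ non-decreasing and $\gamma$ non-increasing,
such that
\begin{equation}\label{hyp}
P(\omega\neq\omega_R)\le\gamma(R),\qquad
\|DF\|^2_{L^\infty(\Omega^X,L^2(\nu_R))}\le C\beta^2(R)\gamma(R),
\qquad R\ge R_0 .
\end{equation}
Assuming in addition that $|D_yF|\le\beta(R)$ for $y$ in the ball of radius
$R$, they show that
\begin{equation}\label{bhp}
P(F-m(F)\ge x)\le(1+Ce)\,\gamma\big(\beta^{-1}(x/4)\big),
\qquad x\ge 2\beta(R_1),
\end{equation}
where $R_1=\gamma^{-1}\big(1/(2(1+Ce))\big)$. As in their proof, which sets
$x=4\beta(R)$ and applies \eqref{hyp} at $R$, it is understood that $x>0$, that
$\beta(\beta^{-1}(x/4))\le x/4$, and that the radii $\beta^{-1}(x/4)$ and $R_1$
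are not both below $R_0$.

The proof in \cite{BHP} goes from chaos expansions and the Ornstein-Uhlenbeck
semi-group to a covariance identity, and then to a Bennett type inequality.
This is transferred from the mean to a median of $F(\omega_R)$, which a further
lemma compares with $m(F)$. Truncation is also the method of \cite{marchal,BH},
where exponential bounds are found for intermediate deviations in the stable
case, and of \cite{HM2}, which deals with medians of L\'evy processes. Recently,
Poincar\'e and Bennett type inequalities were transferred from Poisson space to
stable laws in \cite{ACDH}, the latter for functions with bounded increments.

Here \eqref{bhp} is proved without any of the steps just listed. We clip $F$ at
the levels $m(F)$ and $m(F)+x$. The clipped functional takes each of its two
extreme values with probability at least $P(F-m(F)\ge x)$, and this gives a
lower bound on its variance, even after truncation. The Poincar\'e inequality
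gives the upper bound. The truncation is that of \cite{HM}, and clipping is
used in \cite{HM,BHP} as well, but at a median of the truncated functional.
Combining truncation with second moments is classical for L\'evy processes
\cite{pruitt}, and so is testing a Poincar\'e inequality against two separated
sets \cite{GM}. What we add is the observation that, with the clipping done at
$m(F)$ itself, these suffice for \eqref{bhp}.

The paper is arranged as follows. Section~\ref{s2} derives the Poincar\'e
inequality from the definition of $P$, and Section~\ref{s3} proves a stronger
form of \eqref{bhp}. These two sections are the whole proof. In
Section~\ref{s4} the same argument is run with exponential moments, and yields
the remaining theorems of \cite{BHP}, namely Theorems~6.1, 6.2 and 6.3. The
propositions of \cite{BHP} on the finite variance case are neither used nor
reproved.

Only the defining properties of $P$ are needed. The restrictions of $\omega$ to
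disjoint sets are independent. If $\nu(A)<\infty$, then $A$ contains no point
with probability $e^{-\nu(A)}$, a single point, located in $dy$, with
probability $e^{-\nu(A)}\nu(dy)$, and several points with probability at most
$\nu(A)^2/2$.

\section{A variance bound from independence}\label{s2}

The Poincar\'e inequality on Poisson space is well known, see e.g.\ \cite{wu}.
To keep the paper self-contained we prove it for bounded functionals, by the
usual martingale argument for the Efron-Stein inequality
(\cite{ES}, \cite[\S3.1]{BLM}; compare \cite{HR} for Poisson processes).

\begin{lemma}\label{poincare}
If $G:\Omega^X\to\real$ is bounded and measurable, then
$$
\Var G\le E\left[\int_X(D_yG)^2\,\nu(dy)\right].
$$
\end{lemma}
\begin{Proof}
Given $\varepsilon>0$, choose a Borel partition $(A_k)_{k\ge1}$ of $X$ with
$\sum_k\nu(A_k)^2\le\varepsilon$. (Split $X$ into countably many sets of finite
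measure, and each of these into enough parts of equal measure.) Let $E_k$ be
the conditional expectation given the points in $A_1\cup\dots\cup A_k$, with
$E_0=E$. Let $\omega^k$ be $\omega$ with its points in $A_k$ removed, and set
$Z_k=G(\omega)-G(\omega^k)$. By independence
$E_k[G(\omega^k)]=E_{k-1}[G(\omega^k)]$, so that
\begin{equation}\label{incr}
\Delta_k:=E_k[G]-E_{k-1}[G]=E_k[Z_k]-E_{k-1}[Z_k].
\end{equation}
Since $G-E[G]$ is the orthogonal sum of the $\Delta_k$, and $E_k-E_{k-1}$ is an
orthogonal projection in $L^2(P)$,
$$
\Var G=\sum_kE[\Delta_k^2]\le\sum_kE[Z_k^2].
$$
Now $Z_k=0$ if $A_k$ contains no point, $Z_k=D_yG(\omega^k)$ if it contains the
single point $y$, and $|Z_k|\le2\|G\|_\infty$ in any case. Hence
$$
E[Z_k^2]\le e^{-\nu(A_k)}E\left[\int_{A_k}(D_yG(\omega^k))^2\,\nu(dy)\right]
+2\|G\|_\infty^2\,\nu(A_k)^2 .
$$
By independence again, the first term equals
$E\big[{\bf 1}_{\{\omega(A_k)=0\}}\int_{A_k}(D_yG(\omega))^2\nu(dy)\big]$.
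Drop the indicator, sum over $k$, and let $\varepsilon\to0$.
\end{Proof}

\section{The infinite variance case}\label{s3}

Fix $R,x>0$. Let $Q$ be the law of $\omega_R$, that is, the Poisson measure
with intensity $\nu_R$. If $P(\omega=\omega_R)>0$, independence gives
$Q=P(\,\cdot\mid\omega=\omega_R)$, and so $Q\ll P$. Set
$$
G=\min\big((F-m(F))^+,\,x\big),\qquad q=\min\big(Q(G=0),\,Q(G=x)\big).
$$
Then $G$ is bounded and $|D_yG|\le|D_yF|$.

\begin{lemma}\label{median}
We have $P(F-m(F)\ge x)\le P(\omega\ne\omega_R)+q$.
\end{lemma}
\begin{Proof}
By definition of a median,
$$
P(F-m(F)\ge x)=P(G=x)\le\tfrac12\le P(G=0).
$$
Apply the inequality $P(A)\le P(\omega\ne\omega_R)+Q(A)$, valid for every event
$A$, to $\{G=x\}$ and to $\{G=0\}$.
\end{Proof}

We come to the main result.

\begin{theorem}\label{main}
For every measurable $F:\Omega^X\to\real$ and all $R,x>0$,
\begin{equation}\label{general}
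P(F-m(F)\ge x)\le P(\omega\ne\omega_R)
+\frac2{x^2}\,E_Q\left[\int_X(D_yF)^2\,\nu_R(dy)\right].
\end{equation}
Consequently, under \eqref{hyp} alone,
\begin{equation}\label{improved}
P(F-m(F)\ge x)\le\Big(1+\frac C2\Big)\gamma(R),
\qquad R\ge R_0,\quad x\ge2\beta(R),
\end{equation}
and \eqref{bhp} holds.
\end{theorem}
\begin{Proof}
With $a=E_Q[G]$, Lemma~\ref{poincare} applied under $Q$ gives
$$
\frac{qx^2}2\le q\big(a^2+(x-a)^2\big)\le E_Q[(G-a)^2]
\le E_Q\left[\int_X(D_yF)^2\,\nu_R(dy)\right],
$$
and \eqref{general} follows from Lemma~\ref{median}.

For \eqref{improved} we may assume $\gamma(R)<1$. Then $Q\ll P$, so the
expectation in \eqref{general} is at most
$C\beta^2(R)\gamma(R)\le Cx^2\gamma(R)/4$.

For \eqref{bhp}, take $R=\max(R_1,\beta^{-1}(x/4))$ in \eqref{improved}. This is
allowed since $R\ge R_0$ and $2\beta(R)\le x$, and we have
$\gamma(R)\le\gamma(\beta^{-1}(x/4))$.
\end{Proof}

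Note that no pointwise bound on $D_yF$ has been used. The gradient enters
\eqref{general} only through its mean square on truncated configurations, which
also covers the weaker hypotheses mentioned after Theorem~5.2 in \cite{BHP}.
Left tails are obtained by changing $F$ into $-F$.

The convention on $R_0$ in \eqref{bhp} cannot be dispensed with, because
\eqref{hyp} does not constrain $\beta$ below $R_0$. Indeed, a Cauchy variable
$F$ satisfies all the hypotheses with $C=1$, $\gamma(R)$ proportional to $1/R$,
and $\beta(R)=R$ for $R\ge R_0$. Taking $\beta(R)=\varepsilon R$ on $[0,R_0/2]$,
$x=2\varepsilon R_0$ and $\varepsilon\to0$ in \eqref{bhp} would give
$1/2\le(1+e)\gamma(R_0/2)$ for all large $R_0$, which is false.

\section{The case of stable L\'evy measures}\label{s4}

For $0<\alpha<2$ and a non-zero finite measure $\sigma$ on the unit sphere of
$X=\real^n$, the stable intensity is
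\begin{equation}\label{stable}
\nu(B)=\int_{S^{n-1}}\sigma(d\xi)\int_0^\infty
{\bf 1}_B(r\xi)\,\frac{dr}{r^{1+\alpha}} .
\end{equation}
We consider functionals such that, for some $c>0$,
\begin{equation}\label{lip}
|D_yF|\le c|y|,\qquad P\otimes\nu\mbox{-a.e.}
\end{equation}
Balls are centered at the origin, and throughout this section
$$
\delta=2-\alpha,\qquad R=\frac x{4c},\qquad
N=\frac{R^\alpha}{\sigma(S^{n-1})}=\frac{x^\alpha}{(4c)^\alpha\sigma(S^{n-1})}.
$$
Then $P(\omega\ne\omega_R)=1-e^{-1/(\alpha N)}\le1/(\alpha N)$, and $Q\ll P$.
From \eqref{general} we get at once
$$
P(F-m(F)\ge x)\le\Big(\frac1\alpha+\frac1{8\delta}\Big)\frac1N,\qquad x>0,
$$
which contains Theorem~1 of \cite{HM}. To obtain a constant which stays bounded
as $\alpha\to2$, we replace the variance by a Laplace transform. The next lemma
is a form of a known bound (\cite{h3}, \cite[Proposition~3.3]{HP}). It holds
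for any intensity, and follows from the martingale of Section~\ref{s2}. Let
$\varphi(z)=e^z-1-z$, so that $0\le\varphi(z)\le\varphi(K)$ when $|z|\le K$.

\begin{lemma}\label{laplace}
If $G$ is bounded and $|D_yG|\le K(y)$, $P\otimes\nu$-a.e., then
$$
\log E\big[e^{G-E[G]}\big]\le\int_X\varphi(K(y))\,\nu(dy).
$$
\end{lemma}
\begin{Proof}
Keep the notation of the proof of Lemma~\ref{poincare}. By \eqref{incr},
Jensen's inequality and $t\le e^{t-1}$,
$$
E_{k-1}[e^{\Delta_k}]\le e^{-E_{k-1}[Z_k]}E_{k-1}[e^{Z_k}]
\le\exp\big(E_{k-1}[\varphi(Z_k)]\big).
$$
The law of $\omega^k$ is $P(\,\cdot\mid\omega(A_k)=0)$, so the bound on $DG$
also holds at $\omega^k$. Distinguishing as before between no point, one point
and several points in $A_k$, we get almost surely
$$
E[\varphi(Z_k)\mid\omega^k]\le
b_k:=\int_{A_k}\varphi(K(y))\,\nu(dy)+\varphi(2\|G\|_\infty)\,\nu(A_k)^2 .
$$
The points in $A_1\cup\dots\cup A_{k-1}$ are determined by $\omega^k$, hence
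$E_{k-1}[e^{\Delta_k}]\le e^{b_k}$. By induction and bounded convergence,
$E[e^{G-E[G]}]\le\exp(\sum_kb_k)$. Let $\varepsilon\to0$.
\end{Proof}

\begin{theorem}\label{thstable}
Under \eqref{stable} and \eqref{lip}, for all $\alpha\in(0,2)$ and $x>0$,
$$
P(F-m(F)\ge x)\le\frac1{\alpha N}+\max\Big(\frac1N,\;e^{-\delta N}\Big).
$$
\end{theorem}
\begin{Proof}
We may assume $N>1$. Let $\theta=\min(\log N,\delta N)$ and $s=\theta/(cR)$,
and let $G$, $q$, $a$ be as in Section~\ref{s3}. Since $k-\alpha\ge1$ and
$k!\ge2(k-1)!$ for $k\ge3$,
$$
\int_X\varphi\Big(\frac{\theta|y|}R\Big)\nu_R(dy)
=\frac1N\sum_{k\ge2}\frac{\theta^k}{k!\,(k-\alpha)}
\le\frac\theta2\Big(\frac\theta{\delta N}+\frac{e^\theta}N\Big)\le\theta .
$$
Lemma~\ref{laplace}, applied under $Q$ to $sG$ and to $-sG$, therefore gives
$$
q^2e^{4\theta}=qe^{s(x-a)}\cdot qe^{sa}
\le E_Q\big[e^{s(G-a)}\big]\,E_Q\big[e^{-s(G-a)}\big]\le e^{2\theta}.
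$$
Thus $q\le e^{-\theta}$, and Lemma~\ref{median} concludes the proof.
\end{Proof}

The polynomial and the exponential regimes can now be read off. Put
$L=\frac2\delta\log\frac1\delta$.

\begin{corollary}\label{regimes}
Assume \eqref{stable} and \eqref{lip}.
\begin{description}
\item{(a)} If $N\ge L$, then $P(F-m(F)\ge x)\le(1+1/\alpha)/N$.
\item{(b)} If $1\le\delta N\le\log(1/\delta)$, then
$P(F-m(F)\ge x)\le2e^{-\delta N}$.
\end{description}
\end{corollary}
\begin{Proof}
In case (a), $e^{-\delta N/2}\le\delta$, hence
$Ne^{-\delta N}\le\delta Ne^{-\delta N/2}\le2/e<1$. In case (b), $\alpha>1$ and
$1/N\le\delta\le e^{-\delta N}$.
\end{Proof}

It remains to check that this contains the stable theorems of \cite{BHP}, which
we restate in the present notation as upper bounds on $P(F-m(F)\ge x)$. Let
$\ell(t)=(1+t)\log(1+2t)$, and note that $\max(\ell(t),1)\ge t$ for $t\ge0$.

\begin{enumerate}
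\item Theorem~6.1 gives the bound $(\frac32e^2+\frac1\alpha)/N$ when
$N\ge\max(\frac32\ell(L'),\frac4\alpha,6e^2)$, where
$L'=\frac4\delta\log\frac2\delta$. In this range $N\ge L'\ge L$, so (a) applies
and has a smaller constant.

\item Theorem~6.2 gives the bound $(1+e^2/2)/N$ when $\alpha\ge1$ and
$N\ge\max(\ell(L),4e^2)$. Again $N\ge L$, and (a) gives $2/N$.

\item The first part of Theorem~6.3 gives the bound
$(\varepsilon+\sqrt e)e^{-\delta N/2}$ when $\alpha$ is close to $2$ and
$$
2\log\big(4(1+\sqrt e)\big)\le\delta N\le\frac{\log(1/\delta)}{2(3-\alpha)} .
$$
Here (b) applies, and $2e^{-\delta N}\le e^{-\delta N/2}$ because
$\delta N\ge2$.

\item The second part of Theorem~6.3 gives, for $\alpha$ close to $2$ and
certain values of $x$, the bound
$$
\frac1N\left(\frac1\alpha+(2+\varepsilon)
\exp\Big(\frac{2+\varepsilon}N\cdot\frac L2\log\frac L2\Big)\right).
$$
This holds for all $x>0$ as soon as $L\ge2$, in particular for $\alpha\ge3/2$.
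For $N\ge L$ it follows from (a). For $N<L$ the exponential is at least $L/2$,
so the bound exceeds $L/N>1$.
\end{enumerate}

\end{document}
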